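\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}

\begin{document}
\title{A census of planar triangulations beyond 5-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planar triangulation is at most 5-connected. We show that the enumeration of triangulations by connectivity nevertheless continues to every order, once a short cycle is allowed when one of its sides is collapsible, i.e., can be cut into triangles along shortest paths. For every $k\geq 4$, the triangulations of minimum degree $5$ whose cycles of length at most $k$ all have a collapsible side have an explicit algebraic generating function, and their number is asymptotic to $c_k\gamma_k^n n^{-5/2}$. The case $k=4$ is that of 5-connected triangulations. The case $k=5$ gives the enumeration of internally 6-connected triangulations, the class isolated by Birkhoff in the four colour problem.
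\end{abstract}

\maketitle

\section{Introduction}

Connectivity has organized the enumeration of planar maps since Tutte's first census~\cite{Tu62}. For constraints on short cycles, the main exact results are the following.
\begin{enumerate}
\item[(i)] Tutte~\cite{Tu62} counted 3-connected and 4-connected triangulations. He obtained the second family from the first by emptying separating triangles, and this substitution method was adapted to quadrangulations in~\cite{MS68}.
\item[(ii)] Gao, Wanless and Wormald~\cite{GWW} counted 5-connected triangulations by a substitution in two variables. Fusy~\cite{Fu25} recently gave a bijection with trees for the closely related triangulations of the pentagon with no separating 3-cycle or 4-cycle.
\item[(iii)] Maps of girth $d$ and $d$-irreducible maps have been counted for every $d$, by Bernardi and Fusy~\cite{BF12} and by Bouttier and Guitter~\cite{BG14}. For $d>3$ these maps have no triangular face.
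\end{enumerate}
For triangulations the list stops at (ii), since Euler's relation forces a vertex of degree at most $5$. But the class that matters in the four colour problem lies one step further. A triangulation of minimum degree $5$ is \emph{internally 6-connected} if every cycle of length at most $4$ has a side with no vertex, and every 5-cycle has a side with at most one vertex. Birkhoff~\cite{Bi13} proved that a minimal counterexample to the four colour theorem must be of this kind, and the proof in~\cite{RSST} starts from this fact. To our knowledge these triangulations have not been counted.

In this paper we count them, as one member of an infinite hierarchy. A triangulated polygon is called \emph{collapsible} if it is a triangle, or if it can be cut into two collapsible polygons along a shortest path between two outer vertices. For $k\geq3$, let $\cT_k$ be the family of triangulations of minimum degree $5$ in which every cycle of length at most $k$ has a collapsible side. Then $\cT_4$ is the family of 5-connected triangulations and $\cT_5$ is the family of internally 6-connected triangulations (Lemma~\ref{lem:small}). The condition can also be expressed without distances, through the edge-cuts of the dual graph (Remark~\ref{rk:branched}). Let $a_{k,n}$ be the number of rooted triangulations in $\cT_k$ with $n+2$ vertices. Our main result is:

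\begin{theo}\label{theo:main}
For every $k\geq 4$ the series $\sum_n a_{k,n}z^n$ is algebraic, and is given by Proposition~\ref{prop:gf}. There are constants $c_k>0$ and $\gamma_4>\gamma_5>\gamma_6>\cdots>1$ such that
\[
a_{k,n}\sim c_k\,\gamma_k^{\,n}\,n^{-5/2}\qquad (n\to\infty).
\]
\end{theo}

For $k=4$ this is a new derivation of the result of~\cite{GWW}. For $k=5$ it reads as follows.

\begin{theo}\label{theo:six}
Let $u,\sigma$ be the series in $z$ with $u(0)=0$, $\sigma(0)=1$ and
\begin{align*}
u&=z^2\sigma^4-2z(\sigma-1)^2-z\sigma^2u-u^2,\\
\sigma&=1+z(5-10\sigma+6\sigma^2)+z^2+2u(2-3\sigma+z\sigma^3)-3\sigma u^2.
\end{align*}
Let $R=1+z\sigma^2-u$ and $v=1-\sigma+z\sigma^3-2\sigma u$. The generating function of rooted internally 6-connected triangulations, counted by vertices minus $2$, is
\[
z-z^2+2z^4-\frac{3z^5}{1+z}-\frac{z\sigma}{R^2}+\frac{3z(1-\sigma)u}{R^3}
+\frac{zv\,(3+9z+3z^2-12z\sigma+6z\sigma^2-4R)}{R^4}.
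\]
\end{theo}

The expansion starts as $z^{10}+6z^{12}+13z^{13}+55z^{14}+180z^{15}+646z^{16}+\cdots$. Numerically $\gamma_5\approx4.009$, whereas $\gamma_4\approx 4.036$.

The obstacle to a substitution at length $5$ or more is that the interiors of short cycles overlap, for instance around two adjacent vertices of degree $5$. We substitute only the discs whose contour is \emph{geodesically convex}, and these can be removed one perimeter at a time. We take two ideas from~\cite{BG14}: the substituted weights are determined by the series of maps of small outer degree, and substitution is compatible with the decomposition into slices. The resulting weights are signed and the equations grow with $k$, so the exponent $5/2$ needs a separate argument. We obtain it from a differential inequality, in the spirit of those used in percolation~\cite{AN84}.

\medskip
\noindent{\bf Outline.} Section~\ref{sec:subs} gives the substitution for plane maps. Section~\ref{sec:sphere} transfers it to the sphere, where the generating function appears as a Legendre transform. Section~\ref{sec:count} solves the equations and proves the asymptotic estimate. Open questions are collected in Section~\ref{sec:conc}.

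\section{Definitions on maps, discs and slices}

A \emph{map} is a connected multigraph drawn in the plane without crossings, up to deformation. Vertices and edges are \emph{outer} or \emph{inner} according to whether they touch the unbounded face. A map is \emph{rooted} if an outer corner is marked. Loops and pairs of parallel edges count as cycles. A \emph{dissection} is a map whose outer contour is a cycle, and its \emph{perimeter} is the length of this cycle. It is \emph{triangular} if its inner faces have degree $3$. A \emph{triangulation} is a simple map on the oriented sphere with all faces of degree $3$, and is rooted at any corner. Each cycle of a triangulation has two \emph{sides}, which we view as dissections.

A \emph{disc} of a map $M$ is an open topological disc that is a union of open cells of $M$ other than the outer face. Cutting along its frontier turns it into a dissection, with which we identify it. Its contour is a closed walk of $M$, and need not be a cycle. To \emph{empty} a disc is to replace it by a face, and \emph{filling} is the inverse operation. A cycle \emph{encloses} the discs contained in its interior. We often use the following fact. If a closed walk avoids a disc and winds once around it, then it contains a cycle enclosing the disc; the same holds for the set of edges bounding a union of inner faces that covers the disc.

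A \emph{geodesic} is a shortest path. A cycle of length $p$ is \emph{isometric} if its arcs of length at most $p/2$ are geodesics. A \emph{crossing} of a dissection is a path between two distinct outer vertices whose edges and intermediate vertices are all inner. A \emph{chord} is a crossing of length $1$. A geodesic crossing cuts a dissection of perimeter $p$ into two dissections of perimeter at most $p$; these are the cuts in the definition of collapsibility. A dissection is \emph{convex} if it has no geodesic crossing. Equivalently, every crossing is longer than the shorter outer arc between its ends.

A \emph{pocket} is a convex disc that is not a single face of degree $3$. In particular, every inner face of another degree is a pocket. A \emph{hub} is an inner vertex of degree $4$ whose incident faces all have degree $3$.

A \emph{slice}~\cite{BG12,BG14} is a map whose outer contour is divided into an edge $AB$ (the \emph{base}), a geodesic from $A$ to a vertex $O$ (the \emph{left side}), and the unique geodesic from $B$ to $O$ (the \emph{right side}). The two sides meet only at the \emph{apex} $O$. The slice has \emph{type R} if the left side is longer by one, and \emph{type S} if the sides have equal length. A single edge is a slice of type R.

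\section{Convex discs and substitution}\label{sec:subs}

\subsection{Two lemmas on convex discs}

\begin{lemma}\label{lem:cut}
\begin{enumerate}
\item[(a)] A geodesic whose ends are not in a convex disc avoids that disc.
\item[(b)] If a disc of perimeter $p$ contains a pocket, then it contains a pocket of perimeter at most $p$.
\item[(c)] A triangular dissection is collapsible iff it contains no pocket.
\end{enumerate}
\end{lemma}
\begin{proof}
A portion of the geodesic inside the disc would be a crossing, and could be shortened along the contour. This gives (a). Hence, when a dissection is cut along a geodesic crossing, each pocket lies in one of the two pieces. Cutting the piece that contains a given pocket until it is convex gives (b). The same observation shows by induction that a collapsible dissection has no pocket. Conversely, a dissection with no pocket is a triangle or has a geodesic crossing, and the two pieces again have no pocket.
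\end{proof}

\begin{lemma}\label{lem:half}
\begin{enumerate}
\item[(a)] If a convex disc of perimeter $p$ is enclosed by no cycle shorter than $p$, then its contour is an isometric cycle.
\item[(b)] An isometric cycle that meets a convex disc has more than half of its edges in that disc.
\item[(c)] Let $X,Y$ be convex discs bounded by isometric cycles of lengths $p,q$. If they overlap and are not nested, then $X\cup Y$ is bounded by fewer than $(p+q)/2$ edges.
\item[(d)] In a simple convex dissection of perimeter at least $4$, an outer vertex whose inner faces are triangles has at least three of them.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The contour contains a cycle enclosing the disc, so it is itself a cycle. If it is not isometric, some geodesic meets it only at its ends and is shorter than both arcs between them. This geodesic avoids the disc. Together with one of the arcs it forms a shorter enclosing cycle.

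(b) Consider a component of the intersection. Either it contains all edges of the cycle, or it is an arc with distinct ends outside the disc. By Lemma~\ref{lem:cut}(a) such an arc is not a geodesic, so it covers more than half of the cycle.

(c) The contour of each disc meets the other disc. By (b), fewer than $p/2$ edges of the first contour and fewer than $q/2$ of the second remain on the boundary of the union.

(d) The two outer neighbours of the vertex are at distance $2$ along the contour. One or two triangles would give a chord, or a crossing of length $2$ between these neighbours.
\end{proof}

\subsection{The general substitution}

For $p\geq0$ let $\cM_p$ be the family of maps with no pocket of perimeter at most $p$. By Lemma~\ref{lem:cut}(b), in such a map no cycle of length at most $p$ encloses a pocket. Note that $\cM_2$ consists of the simple maps, and $\cM_3$ of the simple maps in which every 3-cycle bounds an inner face. For $p\geq3$, a map of $\cM_p$ with no hub is called \emph{$p$-reduced}, and we let $\cR_p$ be the family of these maps. We will go down the chain
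\begin{equation}\label{eq:chain}
\cM_0\supset\cM_1\supset\cM_2\supset\cM_3\supset\cR_3\supset\cR_4\supset\cdots.
\end{equation}
Let $\cA_p=\cM_{p-1}$ for $1\leq p\leq3$, and $\cA_p=\cR_{p-1}$ for $p\geq4$. A \emph{$p$-prime} is a dissection in $\cA_p$ that is a pocket of perimeter $p$ and contains no other pocket of perimeter $p$. The family following $\cA_p$ in~\eqref{eq:chain} consists of the maps of $\cA_p$ containing no $p$-prime.

\begin{lemma}\label{lem:prime}
\begin{enumerate}
\item[(a)] In a map of $\cA_p$, distinct $p$-primes are disjoint.
\item[(b)] Let $M'$ be obtained from a map $M$ by filling an inner face $f$ of degree $p$ with a convex dissection $X\in\cA_p$. Then $M'\in\cA_p$ iff $M\in\cA_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a map of $\cA_p$, no cycle shorter than $p$ encloses a convex disc of perimeter $p$: for $p\neq3$ the disc is a pocket, and for $p=3$ the map is simple. So such discs have isometric contours. Distinct primes are not nested. If they overlapped, Lemma~\ref{lem:half}(c) would give an enclosing cycle shorter than $p$. This proves (a).

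Assume $M'\in\cA_p$. A pocket of $M$ of perimeter less than $p$ would either be a pocket of $M'$, or contain $f$ and give a cycle shorter than $p$ enclosing $X$. For $p\geq4$, a hub of $M$ would be a hub of $M'$. Hence $M\in\cA_p$.

Assume $M\in\cA_p$. A cycle of $M'$ enclosing $X$ is a cycle of $M$ enclosing $f$. So it has length at least $p$, and the contour of $X$ is isometric in $M'$. Suppose $M'$ has a pocket of perimeter less than $p$, and take one, $Z$, of least perimeter. Its contour is isometric by Lemmas~\ref{lem:cut}(b) and~\ref{lem:half}(a). It is not disjoint from $X$, it is not contained in $X$, and it does not contain $X$. Lemma~\ref{lem:half}(c) then gives a cycle shorter than $p$ enclosing $X$, a contradiction. Finally, for $p\geq4$, a hub of $M'$ would lie on the contour of $X$. It would have at least three triangles in $X$ by Lemma~\ref{lem:half}(d), and at least two outside since the contour is isometric. This is impossible.
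\end{proof}

For $j\geq1$ let $W_j$ be the dissection of a 4-cycle $abcd$ obtained by adding a path $b,v_1,\ldots,v_j,d$ and joining each $v_i$ to $a$ and $c$. A \emph{bipyramid} is a triangulation made of a cycle and two vertices joined to all its vertices. In a triangulation, every vertex of degree $4$ is called a hub.

\begin{lemma}\label{lem:hub}
\begin{enumerate}
\item[(a)] Let $M$ be a map of $\cM_3$, or a 4-connected triangulation that is not a bipyramid, and let $H$ be a set of hubs. Each connected component of $H$ is the set of inner vertices of a disc $W_j$ bounded by an induced cycle, and these discs are disjoint.
\item[(b)] Filling an inner face of degree $4$ of a map $M$ with $W_j$ gives a map of $\cM_3$ iff $M\in\cM_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Opposite neighbours of a hub are not adjacent, since 3-cycles bound faces. If a face has three hubs, the seven faces at these hubs form a disc bounded by a 3-cycle, which happens only in the octahedron. So two neighbours in $H$ of a hub are opposite. A component is therefore a path or a cycle whose vertices have two common neighbours $a,c$. Its incident faces form a disc $W_j$ bounded by an induced cycle, unless the component is a cycle, or $b=d$, or $b$ is adjacent to $d$. Each exception forces a bipyramid, and none can occur in $\cM_3$. No face is incident to two components.

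(b) If $M\in\cM_3$, the contour of the face is an induced 4-cycle. So a cycle of length at most $3$ through a new vertex lies in $W_j$, and bounds a face. The converse is clear, as every face of $W_j$ has an inner vertex.
\end{proof}

Let $\cF$ be the family of rooted maps of a given outer degree, or of slices of a given type. For a family $\cA$ in~\eqref{eq:chain}, let $F_\cA$ be the generating function of $\cF\cap\cA$, with weight $x_q$ per inner face of degree $q$. Let $P_p$ be the generating function of rooted $p$-primes. Let $\zeta$ be that of the rooted $W_j$, with an extra sign $(-1)^j$.

\begin{prop}\label{prop:subs}
\begin{enumerate}
\item[(a)] Replacing $x_p$ by $x_p+(u-1)P_p$ in $F_{\cA_p}$ amounts to giving an extra weight $u$ to each $p$-prime.
\item[(b)] Replacing $x_4$ by $x_4+u\zeta$ in $F_{\cM_3}$ amounts to marking a set $H$ of hubs, with weight $(-1)^{|H|}u^{c(H)}$, where $c(H)$ is the number of components of $H$.
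\end{enumerate}
\end{prop}
\begin{proof}
Filling or emptying a convex disc preserves $\cF$, by Lemma~\ref{lem:cut}(a). The same holds for $W_j$. Indeed it creates no shortcut, and a geodesic through its interior can be rerouted along its contour in two ways, so the uniqueness of the right side of a slice is unaffected.

By Lemma~\ref{lem:prime}, a map of $\cF\cap\cA_p$ with a set of marked primes corresponds bijectively to a map of $\cF\cap\cA_p$ with a set of marked faces of degree $p$, each carrying a rooted prime. Giving weight $u-1$ to each mark proves (a). In the same way, (b) follows from Lemma~\ref{lem:hub}.
\end{proof}

Taking $u=0$ in (a), or $u=1$ in (b), moves one step down the chain~\eqref{eq:chain}. By composition, every $F_\cA$ is the unconstrained series $F_{\cM_0}$ evaluated at some power series, which we call the \emph{bare weights}. They do not depend on $\cF$. The step from $\cA_p$ modifies only the weight of degree $p$, and the step from $\cM_3$ only that of degree $4$.

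\subsection{Collapsible dissections}

Let $d_p(t)$ count the rooted collapsible dissections of perimeter $p$ with no hub, with weight $t$ per triangle. Let $m_q(t)$ count the rooted maps of outer degree $q$ with no pocket and no hub, with $m_0=1$. Splitting the outer contour at repeated vertices shows that $m(y)=\sum_q m_qy^q$ satisfies
\begin{equation}\label{eq:m}
m(y)=1+y^2m(y)^2+\sum_{p\geq3}d_p\,y^pm(y)^p.
\end{equation}
A map of $\cM_p$ of outer degree $q\leq p$ has no pocket at all. Hence
\begin{equation}\label{eq:small}
\text{for $q\leq p$, the series of rooted $p$-reduced maps of outer degree $q$ is $m_q(t)$,}
\end{equation}
whatever the weights of non-triangular faces.

\begin{lemma}\label{lem:small}
We have $d_3=t$, $d_4=2t^2$ and $d_5=5t^3+t^5$. Consequently $\cT_4$ and $\cT_5$ are the families of 5-connected and of internally 6-connected triangulations.
\end{lemma}
\begin{proof}
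The dissections under consideration are in $\cR_3$, so their inner vertices have degree at least $5$, and the triangle is the only one of perimeter $3$. We argue by induction on the size. In perimeter $4$, the first cut gives two triangles, or two quadrangles with no inner vertex. The second case leaves a single inner vertex, of degree at most $4$, and is excluded.

In perimeter $5$, the first cut gives a triangle and a quadrangle, or it has a middle vertex $w$ and gives a quadrangle and a pentagon. In the second case $w$ has at most two triangles in the quadrangle, hence three in the pentagon. So the pentagon is not a wheel and has no inner vertex, and the dissection is the wheel with centre $w$. Conversely, the wheel and the dissections with no inner vertex are collapsible.
\end{proof}

\begin{lemma}\label{lem:alg}
The series $m_q$ are algebraic. If $m_1',\ldots,m_k'$ converge at some $\rho>0$, then $m_1,\ldots,m_k$ have radius of convergence larger than $\rho$.
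\end{lemma}
\begin{proof}
By~\eqref{eq:m}, $m_q$ is the sum of $d_q$ and a polynomial in $d_3,\ldots,d_{q-1}$ with nonnegative coefficients. So it suffices to treat the $d_p$ with $p\leq k$. Number the outer vertices of a rooted dissection from the root. Its \emph{profile} records the perimeter, the distances between outer vertices, the pairs joined by a geodesic crossing, and the outer vertex degrees truncated at $5$. There are finitely many profiles of perimeter at most $k$.

Given a dissection counted by $d_p$, other than the triangle, take the lexicographically first pair joined by a geodesic crossing. Cut along the leftmost such crossing. It is characterized by the property that no geodesic crossing of the left piece joins two vertices of the cut. Both pieces are collapsible, have no hub, and have perimeter at most $p$.

Conversely, glue two such dissections along outer arcs. A geodesic between vertices of their contours is a concatenation of contour edges and of geodesic crossings of the pieces. So the two profiles and the positions of the arcs determine the profile of the result, whether the seam is its canonical cut, and whether a hub is created.

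The vector $\mathbf d$ of generating functions of the profiles that occur thus satisfies $\mathbf d=t\mathbf e+\Phi(\mathbf d)$. Here $\mathbf e$ is the basis vector of the triangle, and $\Phi$ is homogeneous quadratic with nonnegative coefficients. Hence $\mathbf d$ is algebraic. With $J$ the Jacobian matrix of $\Phi$ at $\mathbf d(\rho)$, we have $\mathbf d'(\rho)=\sum_nJ^n\mathbf e$. This vector is finite and all its entries are positive. So every basis vector is bounded by a multiple of some $J^n\mathbf e$, and $\sum_nJ^n$ converges. By the implicit function theorem $\mathbf d$ is analytic at $\rho$, and Pringsheim's theorem concludes.
\end{proof}

\section{Application to triangulations of the sphere}\label{sec:sphere}

\subsection{Essential primes}

A cycle of a triangulation is called \emph{essential} if both its sides contain a pocket. By Lemma~\ref{lem:cut}(c), a triangulation of minimum degree $5$ is in $\cT_k$ iff it has no essential cycle of length at most $k$. In this subsection $p\geq4$.

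\begin{lemma}\label{lem:glue}
Let $X,D\in\cR_{p-1}$ be triangular dissections of perimeter $p$, such that $X$ is convex and $D$ contains a pocket. Gluing them along their contours gives a triangulation of $\cT_{p-1}$, in which the seam is isometric.
\end{lemma}
\begin{proof}
The seam has no shortcut in $X$, by convexity, and none in $D$, by Lemma~\ref{lem:cut}: a geodesic crossing shorter than both arcs would cut off a piece of perimeter less than $p$ containing the pocket. So the seam is isometric, and the glued map is simple. A vertex of the seam has at least three triangles in $X$ and two in $D$, so the minimum degree is $5$.

An essential cycle shorter than $p$ would give two disjoint pockets of perimeter less than $p$. Neither lies in $X$ or in $D$, so both meet the seam. By Lemma~\ref{lem:half}(b) each contains more than half of its edges, which is impossible.
\end{proof}

A $p$-prime of a triangulation is called \emph{essential} if its contour is an essential cycle.

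\begin{lemma}\label{lem:ess}
Let $T\in\cT_{p-1}$. Then $T\notin\cT_p$ iff $T$ has an essential $p$-prime. If $X$ is one and $D$ is the other side of its contour, then $D\in\cR_{p-1}$, $D$ contains a $p$-prime, and the essential $p$-primes other than $X$ are exactly the $p$-primes of $D$.
\end{lemma}
\begin{proof}
Consider a side of an essential $p$-cycle. A pocket of perimeter less than $p$ in this side would give a shorter essential cycle, so the side is in $\cR_{p-1}$. By Lemma~\ref{lem:cut}(b) it contains a $p$-prime. All its $p$-primes are bounded by cycles (Lemma~\ref{lem:half}(a)), and are essential.

It remains to show that distinct essential primes $X,Y$ are disjoint. They are not nested, and their contours are isometric by Lemma~\ref{lem:glue}. Suppose they overlap, and let $Y'$ be a $p$-prime on the other side of the contour of $Y$. More than half of the contour of $X$ lies in $Y$, so by Lemma~\ref{lem:half}(b) this contour does not meet $Y'$. Since $X$ is prime and $Y'\neq X$, the disc $Y'$ is not contained in $X$. Hence it is disjoint from $X\cup Y$. By Lemma~\ref{lem:half}(c), a cycle shorter than $p$ separates $X$ from $Y'$, contradicting $T\in\cT_{p-1}$.
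\end{proof}

\begin{remark}\label{rk:branched}
For a set $E$ of faces let $\lambda(E)$ be the number of edges bounding it, i.e., the size of the dual edge-cut. As in the theory of branch-width (see~\cite{Ge25}), call $E$ \emph{$p$-branched} if $\lambda(E)\leq p$ and $E$ is a single face or a disjoint union of two $p$-branched sets. Then a triangulation of minimum degree $5$ is in $\cT_k$ iff every cycle of length $p\leq k$ has a $p$-branched side.

Indeed, a collapsible side is $p$-branched. Conversely, let a shortest essential cycle have length $p$, and suppose that one of its sides is $p$-branched. This side contains a pocket $X$ of perimeter $p$. The smallest set of the decomposition containing $X$ splits into $E_1,E_2$, both meeting $X$. Minimality of $p$ gives $\lambda(E_i\cup X)\geq p$, so $\lambda(E_i\cap X)\leq p$ by submodularity. Now the edges of $X$ between the two parts decompose into closed trails and crossings. Drop the trails, replace each crossing by a shorter outer arc, and add modulo $2$. The result is the set of contour edges of one part, which is therefore smaller than the interface. So the other part has $\lambda>p$, a contradiction.\hfill$\triangle$
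\end{remark}

\subsection{Specialization of the substitution to the sphere}

Let $N_k(t)=\sum_na_{k,n}t^{2n}$, so that $t$ marks faces.

\begin{prop}\label{prop:sphere}
Let $k\geq4$, and let $x_1,\ldots,x_k$ be the bare weights for $\cR_k$ with weight $t$ per triangle and no other inner faces. Then
\begin{equation}\label{eq:N}
N_k(t)=t^2-t^4+2t^8-\frac{3t^{10}}{1+t^2}-3t\sum_{q=3}^k\frac{x_q\,m_q'(t)}{q}.
\end{equation}
\end{prop}
\begin{proof}
For a family $\cT$ of triangulations let $\|\cT\|=\sum_Tt^{\#\text{faces}}/|\mathrm{Aut}\,T|$, with automorphisms preserving orientation. Its rooted generating function is $3t\,\partial_t\|\cT\|$. Let $G(x)$ be the analogous series for all maps on the sphere, with weight $x_q$ per face of degree $q$. Then $\partial G/\partial x_q=F_q(x)/q$, where $F_q$ counts all rooted maps of outer degree $q$. Consider
\[
\Lambda(x)=G(x)-\sum_qx_qm_q(t)/q,
\]
which is a Legendre transform of $G$ at the points where $F_q(x)=m_q$ for each $q\leq k$. We follow $\Lambda$ along the chain~\eqref{eq:chain}.

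\smallskip\noindent\emph{From $\cR_{p-1}$ to $\cR_p$.} Let $x(\xi)$ be the bare weights for $\cR_{p-1}$ with weight $t$ per triangle and $\xi$ per face of degree $p$. Let $P$ count rooted triangular $p$-primes. By Proposition~\ref{prop:subs}(a), the series $F_p(x((u-1)P))-m_p$ counts the rooted triangular dissections of perimeter $p$ in $\cR_{p-1}$ that contain a $p$-prime, with weight $u$ per prime. (The outer contour is a cycle, since no shorter cycle encloses a prime.) By Lemmas~\ref{lem:glue} and~\ref{lem:ess}, multiplying by $P/p$ counts the triangulations of $\cT_{p-1}\setminus\cT_p$ with a marked essential prime, with weight $u$ for each of the others. Integration over $u\in[0,1]$ removes the mark, so
\[
\|\cT_p\|-\|\cT_{p-1}\|=\frac1p\int_0^{-P}\big(F_p(x(\xi))-m_p\big)\,d\xi .
\]
Along this path $x_q=0$ for $q>p$, $dx_p=d\xi$, and $F_q=m_q$ for $q<p$ by~\eqref{eq:small}. Hence the right side is the increment of $\Lambda$ between the bare weights of $\cR_{p-1}$ and those of $\cR_p$.

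\smallskip\noindent\emph{From $\cM_3$ to $\cR_3$.} Let $\cC$ be the family of 4-connected triangulations. Let now $x(\xi)$ be the bare weights for $\cM_3$, with weight $\xi$ per quadrangle. As before, the increment of $\Lambda$ is
\[
I=\frac{\zeta}{4}\int_0^1\big(F_4(x(u\zeta))-m_4\big)\,du .
\]
The integrand counts chordless triangular dissections of perimeter $4$ in $\cM_3$, with a set of hubs weighted as in Proposition~\ref{prop:subs}(b). Gluing a $W_j$ outside gives an element of $\cC$. So in $\|\cC\|+I$, each $T\in\cC$ is counted with multiplicity $\sum_H(-1)^{|H|}$, the sum being over the sets of hubs that satisfy the conclusion of Lemma~\ref{lem:hub}(a). (In a bipyramid, the sets that violate it are connected.)

If $T$ is not a bipyramid, all sets occur. The multiplicity is then $1$ if $T\in\cT_3$, and $0$ otherwise. In the bipyramid over an $n$-cycle with $n\geq5$, the missing sets are the whole cycle and its arcs with $n-1$ or $n-2$ vertices. The multiplicity is $-(-1)^n$, and there are $2n$ automorphisms. In the octahedron only the empty set, the singletons and the antipodal pairs occur. The multiplicity is $1-6+3=-2$, and there are $24$ automorphisms. Therefore
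\[
\|\cT_3\|=\|\cC\|+I+\frac{t^8}{12}+\sum_{n\geq5}\frac{(-1)^nt^{2n}}{2n}.
\]

\smallskip\noindent\emph{The two ends.} At the bare weights of $\cR_k$ we have $F_q=m_q$ for $q\leq k$, so the total derivative of $\Lambda$ in $t$ is $-\sum_qx_qm_q'/q$. Note that $m_1=0$, $m_2=1$ and $m_3=t$. Similarly, at the bare weights of $\cM_3$ the derivative is $-x_3/3=-(t-P_3)/3$. The triangular 3-primes come from the tetrahedron and from $\cC$, so $tP_3=t^4+3t\,\partial_t\|\cC\|$. At this end we thus have $3t\,\partial_t(\|\cC\|-\Lambda)=t^2-t^4$. Adding the increments gives~\eqref{eq:N}.
\end{proof}

\section{Counting results}\label{sec:count}

\subsection{Generating functions}

We use two classical facts on maps with arbitrary weights $x_q$ and bounded face degrees; see~\cite{BG12,BG14}, and also~\cite[Ch.~3]{Ey16} for the second. Let $R,S$ be the generating functions of slices of types R and S, and let $V'(y)=y-\sum_qx_qy^{q-1}$.
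\begin{enumerate}
\item[(F1)] Cutting along leftmost geodesics to the marked vertex is a bijection from rooted maps of outer degree $q$ with a marked vertex to closed paths with $q$ steps in $\{-1,0,1\}$, in which each step $-1$ carries a slice of type R and each step $0$ a slice of type S.
\item[(F2)] There is a polynomial $\Pi$ such that, as series in $1/y$,
\[
W(y):=\sum_{q\geq0}F_q\,y^{-q-1}=\tfrac12\Big(V'(y)-\Pi(y)\sqrt{(y-S)^2-4R}\Big).
\]
\end{enumerate}
Let $y(w)=w^{-1}+S+Rw$ and $U(w)=W(y(w))$. The square root becomes $w^{-1}-Rw$, which changes sign under $w\mapsto1/(Rw)$. So $U$ is a polynomial in $w$ with no constant term, and
\begin{equation}\label{eq:UV}
V'(y(w))=U(w)+U(1/(Rw)).
\end{equation}
Define polynomials of Chebyshev type by $Q_0=0$, $Q_1=1$ and $Q_{j+1}=(y-S)Q_j-RQ_{j-1}$. Then $1/(y(w)-y)=\sum_jQ_j(y)w^j$. Hence the coefficient $U_j=[w^j]U$ is obtained from $Q_j(y)$ by replacing each $y^q$ with $F_q$.

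\begin{prop}\label{prop:gf}
Let $k\geq4$. For $j\leq k+1$, let $U_j$ be obtained from $Q_j(y)$ by replacing each $y^q$ with $m_q(t)$. The system
\[
U_k=U_{k+1}=0
\]
has a unique solution $R,S\in\mathbb Q[[t]]$ with $R(0)=1$ and $S(0)=0$. The series $N_k$ is given by~\eqref{eq:N}, where
\begin{equation}\label{eq:x}
y-\sum_{q=1}^kx_qy^{q-1}=\sum_{j=1}^{k-1}U_jR^{-j}\,(Q_{j+1}-RQ_{j-1}).
\end{equation}
In particular $N_k$ is algebraic.
\end{prop}
\begin{proof}
For later use we allow an extra parameter. Take the bare weights for $\cR_k$ with weight $t$ per triangle and $s$ per inner face of degree $k+1$. By Proposition~\ref{prop:subs}, $R$ and $S$ then count $k$-reduced slices, and $F_q=m_q$ for $q\leq k$. Since $V'=-sy^k+\cdots$, Equation~\eqref{eq:UV} gives
\begin{equation}\label{eq:sys}
U_k+sR^k=0,\qquad U_{k+1}=0,\qquad U_{k+2}=0.
\end{equation}
The first two equations involve only $R$, $S$, $s$ and the $m_q$. At $s=0$, Equation~\eqref{eq:UV} is~\eqref{eq:x}, because $Q_{j+1}-RQ_{j-1}$ takes the value $w^{-j}+(Rw)^j$ at $y(w)$.

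We now compute the Jacobian. With the $F_q$ held fixed, we have $\partial_RU=w\,\partial_SU$ and $\partial_wU=(R-w^{-2})\,\partial_SU$. So $A_j:=-\partial_SU_j$ satisfies
\[
A_0=A_1=0,\qquad A_{j+1}=jU_j+RA_{j-1},\qquad -\partial_RU_j=A_{j-1}.
\]
Put $A=A_k$ and $B=A_{k-1}-ksR^{k-1}$. By~\eqref{eq:sys} we have $A_{k+1}=RB$ and $A_{k+2}=RA$. The Jacobian determinant of the first two equations in $(R,S)$ is therefore, up to sign, $J_+J_-$, where
\[
J_\pm=A\pm rB,\qquad r=\sqrt R .
\]
At $t=s=0$ we have $U(w)=w$, so one of $A,B$ is $1$ and the other is $0$. The Jacobian is nonzero there. This gives uniqueness and, with Lemma~\ref{lem:alg}, algebraicity.
\end{proof}

We record three consequences of~\eqref{eq:sys}. Primes denote derivatives in $t$, and the index $s$ denotes derivatives in $s$. Let $\dot U_j$ be obtained from $Q_j$ by replacing each $y^q$ with $m_q'$. Differentiating the first two equations gives $AS_s+BR_s=R^k$ and $RBS_s+AR_s=0$, and similarly in $t$. Hence
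\begin{equation}\label{eq:J}
J_\pm\,(R_s\pm rS_s)=\pm rR^k,\qquad J_\pm\,(R'\pm rS')=\dot U_{k+1}\pm r\dot U_k .
\end{equation}
Differentiating the third equation gives
\begin{equation}\label{eq:annulus}
\partial_sF_{k+1}=A_{k+2}S_s+A_{k+1}R_s=R^{k+1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:six}]
By Lemma~\ref{lem:small} and~\eqref{eq:m}, we have $m_4=2+2t^2$ and $m_5=5t+5t^3+t^5$. Hence $U_2=-S$, $U_3=1+S^2-R$, $U_4=t-3S-S^3+2RS$, and
\begin{align*}
U_5&=2+2t^2-4tS+6S^2+S^4-3R(1+S^2)+R^2,\\
U_6&=5t+5t^3+t^5-10(1+t^2)S+10tS^2-10S^3-S^5-4R(t-3S-S^3)-3R^2S.
\end{align*}
Put $z=t^2$, $S=t\sigma$, $U_3=u$ and $U_4=tv$. Then $U_5=U_6=0$ is the stated system. From~\eqref{eq:x} we read
\[
-x_5=\frac{tv}{R^4},\qquad -x_4=\frac u{R^3}-\frac{4Stv}{R^4},\qquad
-x_3=-\frac S{R^2}-\frac{3Su}{R^3}+\frac{tv(6S^2-4R)}{R^4},
\]
and it remains to substitute in~\eqref{eq:N}.
\end{proof}

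\begin{remark}
For $k=4$, Proposition~\ref{prop:gf} gives $z^{10}+6z^{12}+13z^{13}+55z^{14}+189z^{15}+694z^{16}+\cdots$. The first difference with $k=5$ is at $17$ vertices. It consists of the $9$ rootings of the triangulation made of two icosahedra, each with one vertex removed, glued along their pentagons.\hfill$\triangle$
\end{remark}

\subsection{Two lemmas giving local surgeries}

From now on $k\geq4$ is fixed, and \emph{reduced} means $k$-reduced.

\begin{lemma}\label{lem:plug}
For every $L>k$ there are two convex triangular dissections of perimeter $L$, called \emph{plugs}, whose numbers of faces differ by $2$, with the following properties.
\begin{enumerate}
\item[(a)] Filling an inner face of degree $L$ of a map $M$ with a plug gives a reduced map iff $M$ is reduced. In particular plugs are reduced.
\item[(b)] In any map, two distinct discs that are plugs, of any perimeters, are disjoint.
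\end{enumerate}
\end{lemma}
\begin{proof}
Let $K=k+1$ and $\ell=LK$. The plug $\Delta$ consists of concentric \emph{layers}. From the inside out, these are a central vertex, cycles of lengths $5,6,\ldots,\ell-1$, one cycle of length $\ell-1$ or $\ell$ (this choice gives the two plugs), $L$ cycles of length $\ell$ forming the \emph{collar}, and the contour $v_0,\ldots,v_{L-1}$.

The centre is joined to all vertices of the first cycle. Between consecutive cycles other than the contour, the triangles with an edge on the inner cycle alternate with those with an edge on the outer cycle, with one extra triangle of the second kind when the length increases. Each collar cycle is indexed by $j\in\mathbb Z/\ell$, and its vertex $j$ is adjacent to the vertices $j$ and $j+1$ of the next collar cycle. Finally $v_i$ is joined to the vertices $iK,\ldots,(i+1)K$ of the last collar cycle.

The dissection $\Delta$ is simple and has no chord, and its 3-cycles bound faces. Its inner vertices have degree between $5$ and $7$, and its outer vertices have degree at least $8$. So the contour of one plug cannot meet another plug, which gives (b).

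Consider a crossing between outer vertices at distance $d$ along the contour. If it goes deeper than the collar, it has length more than $L$. Otherwise it has length at least $2+K(d-1)>d$. So $\Delta$ is convex.

Let $M'$ be obtained by filling the face $f$ of $M$ with $\Delta$. The two maps have the same hubs. If $M'$ is reduced then so is $M$, as in Lemma~\ref{lem:prime}(b). Assume that $M$ is reduced and that $M'$ has a pocket of perimeter at most $k$. Take one, $X$, of least perimeter, so that its contour $\Gamma$ is a cycle. Some collar cycle $C$ is disjoint from $\Gamma$.

Suppose that $\Gamma$ encloses $C$. Sending each collar vertex of index $j$ to $v_{\lfloor j/K\rfloor}$ defines a simplicial retraction of the annulus between $C$ and the contour of $\Delta$ onto this contour. It maps $\Gamma$ to a closed walk of $M$ of length at most $k$ that winds once around $f$. This is impossible, since $f$ is a pocket.

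So $C$ is outside $X$. Each $v_i$ is joined to $C$ by more than $k$ paths that share only $v_i$, so no $v_i$ is in $X$. As $X$ has no chord, it avoids the contour of $\Delta$. Since $M$ is reduced, $X\subset\Delta$, and $X$ has perimeter at least $4$. Its set $I$ of inner vertices is nonempty, and by Lemma~\ref{lem:half}(d) every vertex of $\Gamma$ has at least two neighbours in $I$.

If $X$ is inside $C$, consider the outermost layer meeting $I$, and the next layer outwards. Otherwise consider the innermost layer meeting $I$, and the next layer inwards. The second layer has a vertex with exactly one neighbour in $I$, unless the first layer is contained in $I$ and the two layers have equal length. (If the first layer is not contained in $I$, use the triangle on one of its edges with exactly one end in $I$.) Such a vertex lies on $\Gamma$, a contradiction. In the exceptional case $\Gamma$ contains the whole second layer, which has length at least $\ell-1>k$, again a contradiction.
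\end{proof}

The second surgery acts on slices. Draw a slice with its base on top and $A$ on the left. Hang an infinite path, the \emph{tail}, from the apex, and regard it as prolonging both sides. The \emph{height} of a vertex is its distance to the apex, counted negatively on the tail. An edge is \emph{descending} in the direction in which the height decreases, and descending paths are geodesics. The slice conditions say that heights differ by at most $1$ along edges, that every vertex has a descending edge, that both sides descend, and that the vertices of the right side have only one descending edge. The \emph{ray} from a corner is the descending path that leaves each vertex by the first descending edge met counterclockwise, starting from that corner at the first vertex and from the edge of arrival afterwards.

Let $\Sigma$ be a slice with a marked corner in an inner face $f$, and let $\Sigma_1,\ldots,\Sigma_j$ be slices, with $j\leq2$. If $\Sigma_i$ has type R, prolong its right side upwards by one edge, so that its sides start at the same height. Cut $\Sigma$ along the ray from the marked corner. Fill the slit with the $\Sigma_i$ placed side by side, identifying vertices of equal height. The bases and the added edges join the contour of $f$, which becomes a larger face $f^*$. The slice conditions are preserved, so after trimming the tail we get a slice $\Sigma^*$ of the same type as $\Sigma$. We call this an \emph{insertion}.

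The angles swept along the cut ray contain no descending edge, and the vertices of the right side of $\Sigma_i$ have only one. Hence the seams are rays from corners of $f^*$, and $\Sigma_i$ is the region delimited by its base and two such rays. In particular, given $\Sigma^*$ and $f^*$, there are boundedly many ways to undo the insertion when the degree of $f^*$ is bounded.

\begin{lemma}\label{lem:insert}
\begin{enumerate}
\item[(a)] If $\Sigma$ and the $\Sigma_i$ are reduced and $f$ has degree more than $k$, then $\Sigma^*$ is reduced.
\item[(b)] Let $\tau_1,\tau_2$ be faces of a slice. There is at most one face $f^*$ that results from an insertion of two slices containing $\tau_1$ and $\tau_2$ respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A pocket not containing $f^*$ is avoided by the seams, by Lemma~\ref{lem:cut}(a). So it is a pocket of $\Sigma$ or of some $\Sigma_i$, and has perimeter more than $k$. Next, send each vertex of an inserted slice to the vertex of the cut ray with the same height, or to the top of the ray if there is none. This collapse does not increase lengths. It extends continuously over the inserted faces, and maps the contour of $f^*$ with degree one onto that of $f$. So a cycle enclosing $f^*$ is sent to a closed walk of $\Sigma$ winding once around $f$, and has length more than $k$. Thus $\Sigma^*\in\cM_k$.

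A hub $v$ of $\Sigma^*$ must lie on a seam, and is not its first vertex. Its predecessor $v^-$ and its successor on the seam differ in height by $2$. So they are opposite neighbours of $v$, and the two other neighbours have the height of $v$. The edge $v^-v$ is then the middle one of three consecutive descending edges at $v^-$, separated by triangles. A ray from a corner of $f^*$ cannot use it, a contradiction.

(b) Suppose that two faces $f\neq g$ qualify, with inserted slices $\Sigma_1,\Sigma_2$ at $f$ and $\Sigma_1',\Sigma_2'$ at $g$. By the turning rule, a ray from a face of $\Sigma_i$ stays in $\Sigma_i$, contour and tail included. A ray from any other face uses neither the inner edges nor the base of $\Sigma_i$.

If $g$ is not in $\Sigma_i$, it follows that $f$ and all faces of $\Sigma_i$ lie on the same side of the contour of $\Sigma_i'$. As $\tau_i$ is in both slices, $f$ is then in $\Sigma_i'$. This cannot hold for both values of $i$, so we may assume that $g$ is in $\Sigma_1$. But then the contour of $\Sigma_2'$ stays in $\Sigma_1$, so that $\tau_2$ is in $\Sigma_1$, a contradiction.
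\end{proof}

\subsection{Asymptotic enumeration}

We now complete the proof of Theorem~\ref{theo:main}. Unless stated otherwise, all series are evaluated at $s=0$. The series $R,S$ are algebraic and have nonnegative integer coefficients, and $R$ is even while $S$ is odd. Let $\rho$ be the smaller of their radii of convergence, and let $H=R+S$. Filling one-face slices with plugs gives infinitely many reduced slices, so $0<\rho\leq1$. We write $\varphi\ll\psi$ if $|\varphi|/\psi$ is bounded on $[\rho/2,\rho)$, and $\varphi\asymp\psi$ if $\varphi\ll\psi\ll\varphi$.

\begin{lemma}\label{lem:sub}
The series $R,S$ converge at $\rho$, and $m_1,\ldots,m_k$ have radius of convergence larger than $\rho$.
\end{lemma}
\begin{proof}
Let $Y=S+2r$ and $q\leq k$. A map counted by $m_q$ has at least half as many vertices as triangles, and the slices obtained from it by (F1) are reduced. So $m_q$ converges on $[0,\rho)$, and $tm_q'\leq2[w^0]y(w)^q\leq2Y^q$.

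The polynomial $Q_j$ is homogeneous of degree $j-1$ in $(y,S,r)$. By the recurrence, $Q_k(0)$ and $Q_{k+1}(0)$ vanish together only if $R=S=0$. By compactness of the segment $\{S,r\geq0,\ S+2r=1\}$, the equations $U_k=U_{k+1}=0$ therefore imply $1\ll\sum_{q=1}^km_qY^{-q}$. That is, $Y\ll\max_qm_q^{1/q}$.

Hence $Z=\sum_{q=1}^km_q^{k!/q}$ satisfies $Z'\ll Z$, and is bounded. So $Y$ and the $m_q'$ are bounded, and Lemma~\ref{lem:alg} applies.
\end{proof}

\begin{lemma}\label{lem:sqrt}
We have $R'\asymp H'\asymp(\rho-t)^{-1/2}$, and $\rho$ is the first positive zero of $J_+$.
\end{lemma}
\begin{proof}
We first prove
\begin{equation}\label{eq:ineq}
H_s\ll H',\qquad H'\ll R',\qquad H_s\,H'^2\ll H''.
\end{equation}
The series $H_s$ counts reduced slices with one face of degree $k+1$. Filling this face gives a reduced triangular slice with a marked plug. As plugs are disjoint, the first inequality follows.

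For the second, take the slice of type R with a single inner face, of degree $2k$. Insert a reduced slice of type S at the corner $B$, and fill $f^*$ with a plug. This plug is recognized as the one incident to the base. So a fixed monomial multiple of $S$ is bounded coefficientwise by a constant multiple of $R$.

For the third, take a slice counted by $H_s$, and two reduced triangular slices, each with a marked triangle. Insert them at the face of degree $k+1$, and fill $f^*$ with a plug. By Lemmas~\ref{lem:plug} and~\ref{lem:insert}(a), the result is a reduced triangular slice with two marked triangles. The plug is determined by these triangles. Indeed, if two plugs qualified, we could empty both without changing the heights or the rays outside them, and contradict Lemma~\ref{lem:insert}(b). So the construction is boundedly many-to-one, and~\eqref{eq:ineq} follows.

By~\eqref{eq:J}, on $(0,\rho)$ we have $J_+>0$, and $|J_-|\geq J_+$ since $|R_s-rS_s|\leq R_s+rS_s$. If $J_+(\rho)$ were nonzero, the implicit function theorem would continue $R$ and $S$ analytically through $\rho$, against Pringsheim's theorem. So $J_+(\rho)=0$. By~\eqref{eq:J} and Lemma~\ref{lem:sub} we have $H_s\asymp1/J_+$ and $H'\ll1/J_+$. With~\eqref{eq:ineq} this gives
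\[
H'\asymp H_s\asymp1/J_+ .
\]
Now $J_+$ is a polynomial in $r$, $S$ and the $m_q$, so $J_+'\ll H'\ll1/J_+$. Integrating, we get $J_+^2\ll\rho-t$, i.e., $(\rho-t)^{-1/2}\ll H'$. On the other hand~\eqref{eq:ineq} gives $H'^3\ll H''$. So the derivative of $H'^{-2}$ is at most a negative constant, and $\rho-t\ll H'^{-2}$.
\end{proof}

\begin{lemma}\label{lem:aper}
The series $R,S$ have no singularity of modulus $\rho$ other than $\pm\rho$. Moreover $\rho$ increases strictly with $k$.
\end{lemma}
\begin{proof}
Let $g(t)=\alpha t^a+\alpha't^{a+2}$, with $\alpha,\alpha'>0$, be the generating function of the two plugs of perimeter $k+1$ with all their rootings. Let $\widetilde R(t,\theta)$ and $\widetilde S(t,\theta)$ count the reduced slices containing neither plug, with weight $t$ per triangle and $\theta$ per face of degree $k+1$. By Lemma~\ref{lem:plug} we have $R(t,s)=\widetilde R(t,s+g(t))$, and likewise for $S$.

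Fix $0<\theta<g(\rho)$. By Lemma~\ref{lem:sub}, the series $\widetilde R,\widetilde S$ converge at $(\rho,g(\rho))$, so their derivatives in $\theta$ are finite at $(\rho,\theta)$. They satisfy~\eqref{eq:sys} and the first identity of~\eqref{eq:J}, with $s=\theta-g(t)$. That identity shows that $J_+J_-\neq0$ at $(\rho,\theta)$. By the implicit function theorem and Pringsheim's theorem, $\widetilde R(\cdot,\theta)$ and $\widetilde S(\cdot,\theta)$ have radius of convergence larger than $\rho$.

If $|t|=\rho$ and $t\neq\pm\rho$, then $|g(t)|<g(\rho)$. Choosing $\theta$ between these values shows that $R$ and $S$ are analytic at $t$. Finally, a $(k+1)$-reduced slice contains no plug of perimeter $k+1$. So the slice series for $k+1$ are bounded coefficientwise by $\widetilde R(t,0)$ and $\widetilde S(t,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
We first show that the $x_q'$ are polynomials in $R^{\pm1}$, $S$ and the $m_q'$. Let $\dot U(w)=\sum_qF_q'\,y(w)^{-q-1}$. By the chain rule,
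\[
\dot U=\partial_tU+\frac{w^2(S'+R'w)\,\partial_wU}{1-Rw^2},
\]
where $\partial_tU$ is the total derivative at fixed $w$. As $U$ has degree less than $k$, the series $(1-Rw^2)\dot U$ is a polynomial of degree at most $k+1$. Its coefficients are the $\dot U_j-R\dot U_{j-2}$ with $j\leq k+1$, which involve only $R$, $S$ and $m_1',\ldots,m_k'$. Differentiating~\eqref{eq:UV} at fixed $y$ gives $(\partial_tV')(y(w))=\dot U(w)+\dot U(1/(Rw))$, and the claim follows.

By~\eqref{eq:N}, Lemma~\ref{lem:sub} and $R\geq1$, the series $N_k$ is therefore analytic on $[0,\rho)$, with $N_k'\ll1$ and $N_k''\ll H'$.

For the lower bound we use~\eqref{eq:annulus}. It says that $R^{k+1}$ counts the rooted reduced maps of outer degree $k+1$ with one inner face of degree $k+1$ and all other inner faces triangular. Their outer contour is a cycle. Fill this inner face with a plug, and glue another plug outside. By Lemmas~\ref{lem:plug} and~\ref{lem:glue}, we obtain injectively a rooted triangulation of $\cT_k$ with a marked plug. Hence $t^{2a}R^{k+1}$ is bounded coefficientwise by $tN_k'$, and $R'\ll(tN_k')'$.

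With Lemma~\ref{lem:sqrt} we conclude that $N_k''\asymp(\rho-t)^{-1/2}$ near $\rho$. So $N_k$ has radius of convergence $\rho$, and is bounded on its disc of convergence. By Lemma~\ref{lem:aper} it is meromorphic, hence analytic, at the points of the circle other than $\pm\rho$.

Thus $\sum_na_{k,n}z^n$ is algebraic with the unique dominant singularity $\rho^2$. The Puiseux expansion of its second derivative starts with a positive multiple of $(1-z/\rho^2)^{-1/2}$. The transfer theorem~\cite[VI.3, VII.7]{FS09} gives the estimate, with $\gamma_k=\rho^{-2}$. Lemma~\ref{lem:aper} gives $\gamma_k>\gamma_{k+1}\geq1$.
\end{proof}

\begin{remark}
For $k=5$, in the notation of Theorem~\ref{theo:six}, the equation $J_+=0$ gives $R(R+3u)^2=4z(R\sigma-2v)^2$. Solving it numerically together with the system gives $z\approx0.24945$ and $\sigma\approx1.476$, whence the value of $\gamma_5$ quoted in the introduction.\hfill$\triangle$
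\end{remark}

\section{Concluding remarks and open questions}\label{sec:conc}

Our derivation is not bijective, since it relies on inclusion-exclusion. It would be interesting to find a family of trees for internally 6-connected triangulations that extends the bijection of~\cite{Fu25}, and gives uniform samplers and optimal encoders. Reduced slices are natural objects to encode, as $R$ and $S$ have nonnegative coefficients and square-root singularities.

The intersection of all the $\cT_k$ consists of the triangulations of minimum degree $5$ with no essential cycle at any scale. We do not know the limit of $\gamma_k$, nor the asymptotic behaviour of this limiting family, for which the exponent $5/2$ may well change.

Finally, the method does not count 5-connected planar maps with faces of arbitrary degrees. There a vertex of degree $4$ can straddle the contour of a convex region, which the count of triangles in Lemma~\ref{lem:prime} rules out in our setting.

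\end{document}
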